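# Sharp Conditions for Sparse Recovery via Differential Inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osher, Ruan, Xiong, Yao and Yin proved that the Bregman inverse scale space (ISS) flow, stopped early, returns the oracle estimator of an $s$-sparse signal in $\mathbb R^p$. For Gaussian designs, their theorem and the best later one both need $n\gtrsim s^2$ observations. We show that $n\gtrsim s\log p$ suffices, for the flow, its linearized version and the Linearized Bregman iteration. For standard Gaussian designs we find the exact threshold of the flow, $n\sim 2s\log p$, which is that of the LASSO. We also replace the factor $\log s$ in the original signal strength condition by a factor that is optimal for fixed designs, and remove it for standard Gaussian designs. Finally, under restricted eigenvalue conditions and no irrepresentable condition, the flows attain the minimax $\ell_2$ rate, and the oracle rate $\sigma\sqrt{s/n}$ for strong signals. The main tool is a dimension-free bound on the metric entropy of the dual path.

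## 1. Introduction

Suppose that we observe
$$y=X\beta^*+\epsilon,\qquad X\in\mathbb R^{n\times p},\quad \epsilon\sim\mathcal N(0,\sigma^2I_n),\quad \sigma>0,$$
where $\beta^*$ has an unknown support $S$ of size $s\ge1$, with complement $T$. The benchmark is the *oracle estimator* $\tilde\beta^*$, the least squares fit on the columns $X_S$. To reach it without knowing $S$, Osher et al. [ORXYY16] follow the differential inclusion
$$\dot z_t=\tfrac1nX^T(y-X\beta_t),\qquad z_t=\rho_t+\beta_t/\kappa,\quad \rho_t\in\partial\|\beta_t\|_1,\quad z_0=0.\tag{1.1}$$
This is *Bregman ISS* if $\kappa=\infty$ and *Linearized Bregman ISS* if $\kappa<\infty$. The *Linearized Bregman iteration* is the Euler scheme
$$z_{t+\alpha}=z_t+\tfrac\alpha nX^T(y-X\beta_t),\qquad \beta_t=\kappa\,\mathrm{shrink}(z_t,1),\qquad t=0,\alpha,2\alpha,\dots,\tag{1.2}$$
where $\mathrm{shrink}(z,\lambda)=\mathrm{sign}(z)(|z|-\lambda)_+$ componentwise.

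We say that a path **succeeds at $\tau$** if $\mathrm{supp}(\beta_t)\subseteq S$ for all $t\le\tau$ and $\mathrm{sign}(\beta_\tau)=\mathrm{sign}(\beta^*)$. For Bregman ISS, success forces $\dot\rho_{\tau,S}=0$, and hence $\beta_\tau=\tilde\beta^*$.

### 1.1. Motivations and contributions

The main theorem of [ORXYY16] (Theorem 3.3, extended in Theorems 4.1 and 4.2) assumes $\frac1nX_S^TX_S\succeq\gamma I$ and the irrepresentable condition
$$\|X_T^TX_S(X_S^TX_S)^{-1}\|_\infty\le1-\eta.\tag{1.3}$$
For normalized columns, it shows that Bregman ISS succeeds with high probability at $\bar\tau=\frac{\eta}{2\sigma}\sqrt{n/\log p}$, provided that
$$\beta^*_{\min}\ge\Big(\frac{4\sigma}{\sqrt\gamma}\vee\frac{8\sigma(2+\log s)}{\gamma\eta}\Big)\sqrt{\frac{\log p}{n}}.\tag{1.4}$$

For a standard Gaussian design, each row of the matrix in (1.3) has $\ell_1$ norm of order $s/\sqrt n$. The theorem therefore needs $n\gtrsim s^2$, whereas the LASSO selects the right model from about $2s\log p$ observations [Wai09]. Declèves, Boursier and Flammarion [DBF26, Theorem 2] recently analyzed the same flow for this design. They need $n\gtrsim s^2+s\log p$, for coefficients of comparable size and $\sigma\lesssim\sqrt s\,\beta^*_{\min}$, and they conjecture that the quadratic term can be dropped.

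We prove the following.

1. Condition (1.3) is needed only for the conditional mean of $X_T$. All three dynamics then succeed for correlated Gaussian designs with $n\gtrsim s\log p$ (Theorems 3.1 and 4.1).
2. The factor $2+\log s$ in (1.4) can be replaced by a factor $L$ that depends on the conditioning of $X_S$. The order of $L$ cannot be improved (Theorems 3.1 and 3.2).
3. For standard Gaussian designs, Bregman ISS succeeds with probability tending to one if, for some fixed $\zeta>0$,
$$n\ge(2+\zeta)\big(s+4\sigma^2/\beta^{*2}_{\min}\big)\log p.\tag{1.5}$$
The constant $2$ is optimal (Theorem 3.3). This proves the asymptotic form of the conjecture of [DBF26] for the flow started at zero, with no restriction on the relative sizes of the coefficients.
4. The $\ell_2$ bounds need no irrepresentable condition, and they improve to the oracle rate for strong signals (Theorem 4.2).

### 1.2. Notation and assumptions

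Write $A=X/\sqrt n$, with columns $a_j$, and put $b=y/\sqrt n$ and $\xi=\epsilon/\sqrt n$. The norm $\|\cdot\|$ is Euclidean, $\|u\|_n=\|u\|/\sqrt n$, and $\|d\|_K^2=d^TKd$. The projection onto the span of $A_J$ is $P_J$, and $P_J^\perp=I-P_J$. A subscript "min" denotes the smallest nonzero magnitude. The letters $c,C$ denote universal positive constants that may change between lines, and $p\ge3$. Random designs are independent of $\epsilon$.

We use four standard facts [BLM13, DS01]. Here $g$ is a standard normal vector and $N(\mathcal W,r)$ is the covering number of a set $\mathcal W$ at radius $r$.

- *Concentration.* If $F$ is $1$-Lipschitz, then $\mathrm{Var}\,F(g)\le1$ and $\mathbb P(F(g)\ge\mathbb EF(g)+\lambda)\le e^{-\lambda^2/2}$.
- *Dudley.* If $0\in\mathcal W$, then $\mathbb E\sup_{\mathcal W}|\langle g,w\rangle|\le C\int_0^\infty\sqrt{\log N(\mathcal W,r)}\,dr$.
- *Sudakov.* If $\mathcal W$ is $r$-separated, then $\mathbb E\max_{\mathcal W}\langle g,w\rangle\ge cr\sqrt{\log|\mathcal W|}$.
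- *Singular values.* Those of an $n\times s$ standard Gaussian matrix lie within $\sqrt s+\lambda$ of $\sqrt n$ with probability at least $1-2e^{-\lambda^2/2}$.

### 1.3. Outline

Section 2 introduces the dual path. Sections 3 and 4 state the results, and Section 5 gives the lemmas behind them. Section 6 discusses related work and Section 7 concludes. The remaining proofs are in the Appendix.

## 2. Dual solution paths

By [ORXYY16, Theorems 2.1 and 2.2], (1.1) has a solution with $\beta_t$ right continuous, and $z_t$ and $X\beta_t$ are unique. Let $V(\beta)=\|\beta\|_1+\|\beta\|^2/(2\kappa)$ and define the *dual path*
$$w_t=\int_0^t(b-A\beta_r)\,dr,\qquad\text{so that}\qquad z_t=A^Tw_t\in\partial V(\beta_t).$$
For (1.2), all times are multiples of $\alpha$, and integrands are constant on each $[k\alpha,(k+1)\alpha)$. In continuous time the dual path has the classical contraction property of monotone flows [Bré73].

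**Lemma 2.1 (Comparison).** *Let $\hat w$ be Lipschitz on $[t_0,t]$, with $A^T\hat w_r\in\partial V(\hat\beta_r)$ and $\dot{\hat w}_r=b-A\hat\beta_r-f_r$ almost everywhere. Then*
$$\|w_t-\hat w_t\|\le\|w_{t_0}-\hat w_{t_0}\|+\int_{t_0}^t\|f_r\|\,dr.$$
*In particular, $\|w_t-w_r\|\le\|w_{t-r}\|$ for $r\le t$, and $\|b-A\beta_t\|$ is nonincreasing.*

*Proof.* Since $\partial V$ is monotone,
$$\tfrac12\tfrac{d}{dr}\|w-\hat w\|^2=-\langle A^T(w-\hat w),\beta-\hat\beta\rangle+\langle w-\hat w,f\rangle\le\|w-\hat w\|\,\|f\|.$$
Taking $\hat w_r=w_{r+\Delta}$ shows that $\|w_{r+\Delta}-w_r\|$ is nonincreasing in $r$, which gives the last two claims. ∎

## 3. Consistency of Bregman ISS

### 3.1. Assumptions

**(A1) Restricted Strong Convexity.** $X_S$ is fixed and $\gamma I\preceq A_S^TA_S\preceq(1+\delta)\gamma I$, with $\gamma>0$. The upper bound only defines $\delta>0$, which may be large.

**(A2′) Irrepresentable Condition in Mean.** $X_T=\bar X_T+Z$, where $\bar X_T$ is fixed and satisfies (1.3) with some $\eta\in(0,1]$. Each column of $Z$ has law $\mathcal N(0,\omega_j^2I_n)$ with $\omega_j\le\omega$. The columns of $Z$ may be dependent.

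The case $\omega=0$ is the setting of [ORXYY16]. Put
$$\mu=\max_{j\in T}\|P_S^\perp\bar X_j\|_n,\qquad L=3+\frac{\log s}{1\vee\log(1/(2\delta))}.$$
With $C_0$ the universal constant of Lemma 5.1, we consider deterministic stopping times $\tau>0$ such that
$$2\mu\sigma\tau\sqrt{\frac{\log p}n}+\omega\big(C_0+2\sqrt{\log p}\big)\sqrt{\frac{s/\gamma+4\sigma^2\tau^2}{n}}\le\eta.\tag{3.1}$$

### 3.2. Sign consistency

**Theorem 3.1 (Sign Consistency of Bregman ISS).** *Assume (A1), (A2′) and (3.1). With probability at least $1-2/p-e^{-n/2}$ the following hold.*

**A. (No-false-positive)** *$\mathrm{supp}(\beta_t)\subseteq S$ for all $t\le\tau$.*

**B. (Sign-consistency)** *The path succeeds at $\tau$, and so $\beta_\tau=\tilde\beta^*$, provided that*
$$\beta^*_{\min}\ge4\sigma\sqrt{\frac{\log p}{\gamma n}}\ \vee\ \frac{4L}{\gamma\tau}.$$

**Remark 3.1.** If $\omega=0$ and the columns are normalized, we may take $\tau=\bar\tau$. The signal condition is then (1.4) with $L$ in place of $2+\log s$. Always $L\le3+\log s$, and $L$ is bounded when $\delta$ decays like a power of $s$.

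**Corollary 3.1 (Correlated Gaussian Designs).** *Let the rows of $X$ be independent $\mathcal N(0,\Sigma)$ vectors, with $\Sigma_{jj}\le1$, $\Sigma_{SS}\succeq\gamma_0I$ and $\|\Sigma_{TS}\Sigma_{SS}^{-1}\|_\infty\le1-\eta$. If*
$$n\ge\frac{Cs\log p}{\gamma_0\eta^2}\qquad\text{and}\qquad\beta^*_{\min}\ge\frac{C\sigma\log(2s)}{\gamma_0\eta}\sqrt{\frac{\log p}n},$$
*then Bregman ISS succeeds at $\tau=c\eta\sigma^{-1}\sqrt{n/\log p}$ with probability at least $1-4/p$.*

In [ORXYY16] the factor $\log s$ is attributed to the potential method. The next theorem shows that a factor of order $L$ belongs to the dynamics itself.

**Theorem 3.2 (Necessity of $L$).** *Let $s\ge2$, $\delta\in(0,1]$, $p\ge s^C$ and $n\ge s+C\log p$. There is a fixed design with $\|X_j\|_n\le1$ and $X_T^TX_S=0$ that satisfies (A1) with this $\delta$ and $\gamma\ge3/8$, and there is a signal with*
$$\beta^*_{\min}\ge cL\sigma\sqrt{\log p/n},$$
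*such that, with probability at least $1-2p^{-c}$, no point of the Bregman ISS path has support $S$.*

### 3.3. The exact threshold for standard Gaussian designs

For independent Gaussian entries the factor $L$ disappears, and the constants can be identified.

**Theorem 3.3 (Sharp Threshold).** *Let $X$ have independent $\mathcal N(0,1)$ entries. Let $p\to\infty$, with $n,s,\sigma,\beta^*$ and $\tau\ge0$ depending on $p$. Fix $\zeta\in(0,1)$ and put $\nu=\sqrt{(s+\sigma^2\tau^2)/n}$.*

**A. (Success)** *Bregman ISS succeeds at $\tau$ with probability tending to one if*
$$\nu\sqrt{2\log p}\le1-\zeta\qquad\text{and}\qquad\tau\beta^*_{\min}\ge1+\zeta+\nu\sqrt{2\log s}.$$

**B. (Failure)** *If $s\le p/2$, $s=o(n)$ and $\nu\sqrt{2\log p}\ge1+\zeta$, then the probability that it succeeds at some time $t\ge\tau$ tends to zero.*

**Remark 3.2.**

A. Part A with $\tau=2/\beta^*_{\min}$ gives (1.5), after renaming $\zeta$. Part B with $\tau=0$ shows that the path succeeds at no time if $n\le(2-\zeta)s\log p$, for $s\le p/2$ and $s=o(n)$.

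B. If $s\log p=o(n)$, choose $\tau$ to make the first condition of Part A an equality. It then suffices that
$$\beta^*_{\min}\ge(1+\zeta')\,\sigma\big(\sqrt{2\log p}+\sqrt{2\log s}\big)/\sqrt n$$
for some fixed $\zeta'>0$. For $s\to\infty$ and $s\le p/2$, this matches the exact recovery boundary of the Gaussian sequence model [BNST18], including its constant.

## 4. Generalizations to the linearized dynamics

### 4.1. Sign consistency

**Theorem 4.1 (Linearized Bregman ISS and Iteration).** *Assume (A1), (A2′), and (3.1) with $\eta/4$ on the right side. Let*
$$\kappa\ge2B/\eta,\qquad B=2(\|X\beta^*\|_n+2\sigma)/\sqrt\gamma.$$
*For (1.2), assume also that $\kappa\alpha(1+\delta)\gamma\le1$ and that $\tau$ is a multiple of $\alpha$. With probability at least $1-2/p-e^{-n/2}$, the path of (1.1) or (1.2) has no false positive on $[0,\tau]$. On the same event it succeeds at $\tau$ if*
$$\beta^*_{\min}\ge4\sigma\sqrt{\frac{\log p}{\gamma n}}\ \vee\ \frac{30+10\log s}{\gamma\tau}.$$

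Corollary 3.1 therefore extends to both linearized dynamics under these conditions on $\kappa$ and $\alpha$.

### 4.2. Error bounds without an irrepresentable condition

Here $X$ is fixed with $\|X_j\|_n\le1$. We use the following form of the restricted eigenvalue condition, from [BLT18]:
$$\mathrm{RE}(k,\phi):\qquad\|Ah\|\ge\phi\|h\|\quad\text{whenever}\quad\|h\|_1\le5\sqrt k\,\|h\|.$$
It forces $\phi\le1$. Put
$$\tau_*=\frac1{8\sigma}\sqrt{\frac{n}{2\log(ep/s)}}.$$

**Theorem 4.2 (Minimax and Oracle Rates).** *Let $\beta_t$ solve (1.1) with $\|\beta^*\|/\sqrt s\le\kappa\le\infty$.*

**A. (Minimax rate)** *Under $\mathrm{RE}(s,\phi)$, with probability at least $1-(s/(ep))^s$,*
$$\|\beta_t-\beta^*\|\le\frac{90\sqrt s}{\phi^2t}\qquad\text{for all }0<t\le\tau_*.$$

**B. (Oracle rate)** *Let $\Phi\ge1$ and $m=\lceil(36\Phi/\phi)^2s\rceil$. Assume $\mathrm{RE}(m,\phi)$, and that $\|Ah\|\le\Phi\|h\|$ for all $m$-sparse $h$. For each $0<t\le\tau_*$, with probability at least $1-2e^{-s}$,*
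$$\|\beta_t-\beta^*\|\le\frac{C\Phi}{\phi^3}\,\sigma\sqrt{\frac sn}+\frac{C\sqrt s}{\phi^2t}\exp\Big(-\frac{\phi^2t\beta^*_{\min}}{80}\Big).$$

**Remark 4.1.**

A. At $t=\tau_*$, Part A gives the minimax rate $\sigma\sqrt{s\log(ep/s)/n}$. Theorem 3.4 of [ORXYY16] gives $\sigma\sqrt{s\log p/n}$ and assumes (1.3).

B. Part B gives the rate $\sigma\sqrt{s/n}$ once $\beta^*_{\min}\ge C\phi^{-2}\sigma\sqrt{\log(ep/s)/n}\,\log(e\log(ep/s))$. The LASSO keeps a logarithmic factor even for very strong signals [Bel18].

C. These design conditions do not follow from (1.3). They hold for Gaussian designs with any well-conditioned covariance once $n\gtrsim s\log(ep/s)$, including designs for which (1.3) fails.

## 5. Analysis of the dynamics

### 5.1. Potential function and Oracle Dynamics

Both devices come from [ORXYY16]. For a target $\theta$, put $h_t=\beta_t-\theta$, $E_t=\|Ah_t\|$ and
$$\Psi_t=V(\theta)-V(\beta_t)+\langle z_t,h_t\rangle=\sum_i(|\theta_i|-\rho_{t,i}\theta_i)+\frac{\|h_t\|^2}{2\kappa}\ \ge0.$$
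Then
$$\dot\Psi=\langle b-A\beta,Ah\rangle\ \ \text{(a.e., in continuous time)},\qquad\Psi\le\Big(\frac2{\theta_{\min}}+\frac1{2\kappa}\Big)\|h\|^2.\tag{5.1}$$
The identity uses $\langle\dot\rho,\beta\rangle=0$. The inequality holds because $\rho_i\ne\mathrm{sign}(\theta_i)$ implies $|h_i|\ge|\theta_i|$.

The *Oracle Dynamics* is (1.1) or (1.2) run on the columns $X_S$ alone, with target $\theta=\tilde\beta^*_S$. It does not depend on $X_T$. With $K=(A_S^TA_S)^{-1}$, it satisfies
$$Kz_t=-\int_0^th_r\,dr,\qquad w_t=A_SKz_t+tP_S^\perp\xi,\qquad\|w_t\|^2=\|z_t\|_K^2+t^2\|P_S^\perp\xi\|^2.\tag{5.2}$$
By uniqueness, the full path equals the Oracle Dynamics as long as the latter satisfies $\|A_T^Tw_t\|_\infty<1$.

Almost surely no $\theta_i$ vanishes. After changing the signs of columns we assume $\theta>0$, and we write $x=\mathbf 1-\rho\in[0,2]^s$. Lemmas 5.1–5.3 concern the Oracle Dynamics under (A1), with $2\|b\|/\sqrt\gamma\le\kappa\le\infty$ and, for (1.2), $\kappa\alpha(1+\delta)\gamma\le1$.

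### 5.2. Entropy of the dual path

Condition (1.3) controls $A_T^TA_SK\rho$ for every $\rho$ in the cube $[-1,1]^s$. The cube has Gaussian width of order $s$, and this is what costs $n\gtrsim s^2$. The path itself has width of order $\sqrt s$, however often variables enter and leave.

**Lemma 5.1 (Dimension-free Entropy).** *For every integer $M\ge1$, the set $\{z_t:t\ge0\}$ is covered by $16M^3$ sets of $\|\cdot\|_K$-diameter at most $13\sqrt{s/(\gamma M)}$. Consequently there is a universal $C_0\ge1$ such that, for a standard normal vector $g$ and any $R$ with $R^2\ge s/\gamma+\tau^2\|\xi\|^2$,*
$$\mathbb E_g\sup_{t\le\tau}|\langle g,w_t\rangle|\le C_0R.$$
*Moreover, $\sup_{t\le\tau}\|w_t\|$ is at most $R$ if $\kappa=\infty$, and at most $2R$ otherwise.*

### 5.3. Decay of the potential

The next lemma improves on exponential decay when $X_S$ is nearly orthogonal, or when $\rho$ is uniformly close to its limit.

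**Lemma 5.2 (Decay over a Window).** *Let $\kappa=\infty$. If $x_i(t_0)\le\gamma\theta_i\Delta/2$ for all $i$, then $\Psi_{t_0+\Delta}\le4\delta^2\Psi_{t_0}$.*

**Lemma 5.3 (Stopping Times).** *Let $u=1/(\gamma\theta_{\min})$. If $\kappa=\infty$, then $\beta_t=\theta$ for all $t\ge2Lu$. If $\kappa<\infty$, then $\mathrm{sign}(\beta_t)=\mathrm{sign}(\theta)$ for all $t\ge(15+5\log s)u$.*

### 5.4. Error bounds from a dual certificate

When false positives occur, the Oracle Dynamics no longer describes the path. We then compare the full flow (1.1) with a straight line, and take the target $\theta=\beta^*$.

**Lemma 5.4.** *Let $t>0$, $t_0\in[0,t/2]$ and $J\supseteq S$. Suppose that $v,\xi'\in\mathbb R^n$ and $U>0$ satisfy*
$$A^Tv\in\partial V(\beta^*),\qquad\|A_{J^c}^Tv\|_\infty\le\tfrac12,\qquad A_J^T\xi'=0,\qquad t\|A^T\xi'\|_\infty\le\tfrac14,$$
*and $U\ge\|w_{t_0}-v-t_0\xi'\|+t\|\xi-\xi'\|$. Then*
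$$E_t\le10U/t\qquad\text{and}\qquad\Psi_t+\tfrac14\|h_{t,J^c}\|_1\le UE_t.$$

## 6. Related work

### 6.1. Early stopping

The theory of [ORXYY16] was extended to structured sparsity [HSXY16] and to general losses [HY18], under conditions of irrepresentable type. Bregman ISS is also the small-initialization limit of gradient flow on diagonal linear networks [PF23, BP26], which is the setting of [DBF26]. The quadratic term in [DBF26] comes from a uniform bound over the faces of the cube. That paper also treats nonzero initializations, which we do not.

For gradient descent on these networks, the restricted isometry condition of [VKR19] likewise calls for a sample size quadratic in $s$. The bounds of [WKR25] for mirror descent concern the prediction risk over convex bodies, at the best stopping time.

### 6.2. Other estimators and techniques

The threshold $2s\log(p-s)$ for the LASSO is due to Wainwright [Wai09]. Conditioning on $(X_S,\epsilon)$, as we do, is taken from his argument, where only one dual vector has to be controlled. Fletcher and Rangan [FR12] reach the same sample size for orthogonal matching pursuit by a Brownian embedding of its path. Oracle rates without (1.3) are known for nonconvex penalties [Zha10] and for iterative hard thresholding [Nda20]. The contribution of Theorem 4.2 is that the flows (1.1) attain them too.

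The proof of Theorem 3.3 uses the leave-one-out method, as in [MWCC20], and Skorokhod's reflection map. Lemma 5.4 builds on the source condition estimates of [BRH07, GHS11]. Passing from a median to a high-probability bound in the proof of Theorem 4.2 follows [BLT18].

## 7. Conclusion and future directions

Under standard Gaussian designs, Bregman ISS returns the oracle estimator at the sample size at which the LASSO first selects the correct model. For fixed designs it needs an extra factor $L$ in the signal strength in the worst case, and no more. We have not determined the exact threshold for finite $\kappa$, nor extended Theorem 4.2 to the iteration (1.2). Our stopping times also depend on unknown quantities such as $\sigma$, and fully data-driven rules remain to be found.

## Appendix A. Proofs

### A.1. Proofs of the lemmas

**Basic estimates.** For all three Oracle Dynamics,
$$E_t\text{ is nonincreasing},\qquad\Psi_{t'}\le\Psi_t-\tfrac12\int_t^{t'}E_r^2\,dr\quad(t\le t').\tag{A.1}$$
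In continuous time this follows from Lemma 2.1 and from (5.1), which gives $\dot\Psi=-E^2$.

For (1.2), we argue as in [ORXYY16]. Write $\Gamma=(1+\delta)\gamma$ and $\Psi=V(\theta)+V^*(z)-\langle z,\theta\rangle$. Since $\nabla V^*(z)=\beta$ is $\kappa$-Lipschitz, one step changes $\Psi$ by at most $-\alpha E^2+\kappa\alpha^2\Gamma E^2/2$. It changes $E^2$ by
$$\|A_S\Delta\beta\|^2-\tfrac2\alpha\langle\Delta\beta,\Delta z\rangle\le\big(\Gamma-\tfrac2{\kappa\alpha}\big)\|\Delta\beta\|^2\le0.$$

Since $E_t\le E_0\le\|b\|$, both $\|\theta\|$ and $\|h_t\|$ are at most $\|b\|/\sqrt\gamma$. Hence
$$\|\theta\|_\infty\vee\|\beta_t\|_\infty\le2\|b\|/\sqrt\gamma\le\kappa.\tag{A.2}$$
So $z_t$ and $z^*=\mathbf 1+\theta/\kappa\in\partial V(\theta)$ lie in $[-2,2]^s$.

For any $v\in[-2,2]^s$, (5.2) gives
$$\int_0^t\langle z_r-v,h_r\rangle\,dr\le\tfrac12\|v\|_K^2+\tfrac\alpha2\int_0^tE_r^2\,dr\le\frac{4s}\gamma.\tag{A.3}$$
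The term with $\alpha$ occurs only for (1.2), and it is at most $\alpha\Psi_0\le\frac32\alpha\kappa s\le\frac{3s}{2\gamma}$. Take $v=z^*$ and use $\langle z-z^*,h\rangle\ge\Psi$. This gives
$$t\Psi_t\le\int_0^t\Psi_r\,dr\le\begin{cases}4s/\gamma,&\kappa<\infty,\\ s/(2\gamma),&\kappa=\infty.\end{cases}\tag{A.4}$$

For $\kappa=\infty$ we also have
$$E_t^2\le\frac{s}{\gamma t^2},\qquad\dot\Psi\le-\gamma\theta_{\min}^2\ \text{ while }\Psi>0.\tag{A.5}$$
The first bound follows from (A.4) and $\Psi_r\ge(t-r)E_t^2$. The second holds because $x_i>0$ implies $h_i\le-\theta_i$. Thus $\Psi$ reaches zero in finite time, and from then on $\rho=\mathbf 1$ and $\beta=\theta$.

**Proof of Lemma 5.1.** Give coordinate $i$ the time $t_i=M/(\gamma\theta_i)$. Sort these times and cut $[0,\infty)$ at every $\lceil s/M\rceil$-th one. This gives at most $M+1$ intervals $I=[l,l')$, each with at most $s/M$ of the $t_i$ in its interior. Fix $I$ and $t\in I$, and let $W=\{i:t_i\ge l'\}$.

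*Outside $W$, the path is close to $z^*$.* If $t_i\le l$, then $\kappa\ge\theta_i\ge M/(\gamma t)$, so
$$(z_{t,i}-z_i^*)^2\le4x_i+\frac{2h_i^2}{\kappa^2}\le\frac{4\gamma t}M\Big(\theta_ix_i+\frac{h_i^2}{2\kappa}\Big).$$
By (A.4), these terms sum to at most $16s/M$. At most $s/M$ other indices lie outside $W$, and each contributes at most $16$. Therefore
$$\|(z_t-z^*)_{W^c}\|^2\le32s/M.\tag{A.6}$$

*On $W$, the path $Kz$ has bounded variation.* Let $v$ equal $z^*$ on $W^c$ and $0$ on $W$. Then
$$\langle z-v,h\rangle\ge\|\beta_W\|_1-2\|\theta_W\|_1\ge\|h_W\|_1-3\|\theta_W\|_1.$$
Since $t\|\theta_W\|_1\le Ms/\gamma$, (A.3) yields $\int_0^t\|h_W\|_1\le7Ms/\gamma$.

*The covering.* Classify the times $t\in I$ by the integer part of $\frac{\gamma M}s\int_0^t\|h_W\|_1$. There are at most $7M^2+1$ classes. Let $d=z_t-z_{t'}$ for two times in one class. Then $\|d\|_\infty\le4$, and $\|(Kd)_W\|_1\le s/(\gamma M)$ by (5.2). Using (A.6) and $\|Kd\|\le\|d\|_K/\sqrt\gamma$,
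$$\|d\|_K^2\le4\|(Kd)_W\|_1+\|d_{W^c}\|\,\|Kd\|\le\frac{4s}{\gamma M}+12\sqrt{\frac s{\gamma M}}\,\|d\|_K.$$
So $\|d\|_K\le13\sqrt{s/(\gamma M)}$. The total number of classes is at most $(M+1)(7M^2+1)\le16M^3$.

The set $\{A_SKz_t\}$ contains $0$ and has diameter at most $4\sqrt{s/\gamma}$. For $r\le4$, its covering number at radius $r\sqrt{s/\gamma}$ is at most $Cr^{-6}$. Dudley's inequality gives $\mathbb E\sup_t|\langle g,A_SKz_t\rangle|\le C\sqrt{s/\gamma}$. The remaining claims follow from (5.2). ∎

**Proof of Lemma 5.2.** Let $f=(I-\gamma K)\dot x$. Since $K\dot x=h$ and $\|\dot x\|_K=E$, (A1) gives
$$\dot x=\gamma h+f,\qquad\|f\|\le\frac\delta{1+\delta}\|\dot x\|,\qquad\|\dot x\|^2\le(1+\delta)\gamma E^2.$$
Also $E^2=-\dot\Psi=-\langle\theta,\dot x\rangle$, and $\dot x_i=0$ almost everywhere on $\{x_i=0\}$. By Cauchy–Schwarz,
$$E_t^2\le(1+\delta)\gamma\sum_{i:\,x_i(t)>0}\theta_i^2\qquad\text{a.e.}\tag{A.7}$$

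Let $O_i$ be the union of those components of $\{t\ge t_0:x_i(t)>0\}$ that extend beyond $t_0+\Delta$. It is bounded by (A.5). Consider one such component, with endpoints $r<r'$. Either $x_i(r)=0$, or $r=t_0$ and $r'-r>\Delta$. In both cases $x_i(r)\le\gamma\theta_i(r'-r)/2$.

On $O_i$ we have $\dot x_i\le-\gamma\theta_i+|f_i|$. Integrating over each component gives $\gamma\theta_i|O_i|/2\le\int_{O_i}|f_i|$. By Cauchy–Schwarz, $\gamma^2\theta_i^2|O_i|\le4\int_{t_0}^\infty f_i^2$. With (A.7),
$$\Psi_{t_0+\Delta}=\int_{t_0+\Delta}^\infty E^2\le(1+\delta)\gamma\sum_i\theta_i^2|O_i|\le\frac{4(1+\delta)}\gamma\int_{t_0}^\infty\|f\|^2\le4\delta^2\int_{t_0}^\infty E^2=4\delta^2\Psi_{t_0}.\qquad∎$$

**Proof of Lemma 5.3.** Let $\kappa=\infty$ and $\ell=1\vee\log(1/(2\delta))$. By (A.4), $\Psi_u\le s\theta_{\min}/2$. Over a period of length $4u$, the potential is multiplied by at most $e^{-2}$, by (5.1), and by at most $4\delta^2$, by Lemma 5.2. The smaller of these factors is $e^{-2\ell}$. After $1+\lfloor\log s/(2\ell)\rfloor$ periods we have $\Psi\le\theta_{\min}/2$. By (A.5), $\Psi$ vanishes within a further time $u/2$. The total is at most $2Lu$.

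Let $\kappa<\infty$. By (5.1) and (A.2), $\Psi\le\frac52uE^2$, so (A.1) shows that $\Psi$ decays at least at the exponential rate $1/(5u)$. Choose a time $u'\in[u,2u]$. For (1.2) it can be taken on the grid, because $\alpha\le u$. For $t\ge4u$, (A.1) and (A.4) give
$$\tfrac12u\gamma\|h_t\|^2\le\Psi_{t-u'}\le e^{-(t-4u)/(5u)}\Psi_{u'}\le4s\theta_{\min}e^{-(t-4u)/(5u)}.$$
Hence $\|h_t\|<\theta_{\min}$ for $t>(4+5\log(8s))u$, and $4+5\log8<15$. ∎

**Proof of Lemma 5.4.** For $r\in[t_0,t]$ put $\hat w_r=v+r\xi'$ and $\hat z_r=A^T\hat w_r$. Then $\hat z_r\in\partial V(\beta^*)$, and $|\hat z_{r,j}|\le3/4$ for $j\notin J$. Lemma 2.1 with $f=\xi-\xi'$ gives $\|w_r-\hat w_r\|\le U$. Therefore
$$UE_r\ge\langle z_r-\hat z_r,h_r\rangle=\Psi_r+\big[V(\beta_r)-V(\beta^*)-\langle\hat z_r,h_r\rangle\big]\ge\Psi_r+\tfrac14\|h_{r,J^c}\|_1.$$
This is the second claim. With $M=2U/t$, it also gives
$$|\langle\xi,Ah_r\rangle|\le\|\xi-\xi'\|E_r+\frac{\|h_{r,J^c}\|_1}{4t}\le ME_r.$$
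Since $\|\xi-Ah_r\|$ is nonincreasing, $E_t^2-2ME_t\le E_r^2+2ME_r$. Hence $E_t\le E_r+2M$.

Suppose that $E_t>5M$. On $[t/2,t]$ we then have $E>3M$, and so
$$\dot\Psi\le-E^2+ME\le-\tfrac23E^2\le-\tfrac23\Psi^2/U^2.$$
Integrating over $[t/2,3t/4]$ gives $\Psi_{3t/4}\le6U^2/t$. Over $[3t/4,t]$ the potential falls by more than $\frac t4\cdot\frac23(3M)^2=6U^2/t$. Then $\Psi_t<0$, which is impossible. ∎

### A.2. Proofs of Theorems 3.1 and 4.1 and Corollary 3.1

Let $w_t$ be the dual path of the Oracle Dynamics, and let $\bar a_j=\bar X_j/\sqrt n$. For $j\in T$, (5.2) gives
$$\langle a_j,w_t\rangle=\bar a_j^TA_SKz_t+t\langle P_S^\perp\bar a_j,\xi\rangle+\langle Z_j,w_t\rangle/\sqrt n.\tag{A.8}$$
Outside an event of probability $e^{-n/2}+1/p$, we have $\|\xi\|\le2\sigma$ and
$$\max_{j\in T}|\langle P_S^\perp\bar a_j,\xi\rangle|\le2\mu\sigma\sqrt{\frac{\log p}n},\qquad\|\theta-\beta^*_S\|_\infty\le2\sigma\sqrt{\frac{\log p}{\gamma n}}.$$
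Condition on such a $\xi$ and put $R^2=s/\gamma+4\sigma^2\tau^2$. The path $w$ is now fixed, and the law of $Z$ is unchanged.

Let $\kappa=\infty$. By Lemma 5.1, concentration and a union bound, with probability at least $1-1/p$,
$$\max_{j\in T}\sup_{t\le\tau}|\langle Z_j,w_t\rangle|\le\omega R\big(C_0+2\sqrt{\log p}\big).$$
The bounds involving $\mu$ and $\omega$ may be taken strict unless their right sides vanish. By (3.1), the last two terms of (A.8) therefore total less than $\eta$ in absolute value. The first term is at most $1-\eta$ in absolute value. This proves Theorem 3.1A. The signal condition gives $\mathrm{sign}(\theta)=\mathrm{sign}(\beta_S^*)$ and $\theta_{\min}\ge\beta^*_{\min}/2$, so Lemma 5.3 proves Part B.

Let $\kappa<\infty$. Now $2\|b\|/\sqrt\gamma\le B\le\kappa\eta/2$, so (A.2) gives $\|z_t\|_\infty\le1+\eta/2$. The first term of (A.8) is then at most $1-\eta/2$. The bound on the third term at most doubles, so the last two total less than $\eta/2$. Lemma 5.3 completes the proof of Theorem 4.1.

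For the corollary, condition on $X_S$. Then (A2′) holds with $\bar X_T=X_S\Sigma_{SS}^{-1}\Sigma_{ST}$, $\mu=0$ and $\omega=1$. For $n\ge16s$, (A1) holds with $\gamma=\gamma_0/4$ outside an event of probability $e^{-n/32}$. The choices of $n$ and $\tau$ give (3.1), and $L\le3+\log s$. ∎

### A.3. Proof of Theorem 3.2

The design forces groups of geometrically decreasing size to enter one after another.

**The design.** Put $Q=\lceil49/\delta^2\rceil$ and $k=\lfloor\log(s/2)/\log Q\rfloor$. Since $\log Q\le8(1\vee\log(1/(2\delta)))$, we have $L\le12(k+1)$. Choose disjoint sets $G_0,\dots,G_k\subseteq S$ with $|G_j|=Q^{k-j}$.

Let $K_0$ have unit diagonal, entries $1/\max(|G_j|,|G_l|)$ on $G_j\times G_l$ for $j\ne l$, and zeros elsewhere. The matrix $K_0-I$ acts only on the span of the normalized indicators of the groups, where its off-diagonal entries are $Q^{-|j-l|/2}$. Hence $\|K_0-I\|\le2/(\sqrt Q-1)\le\delta/3$. Choose $A_S$ with $A_S^TA_S=K_0^{-1}/2$. Its columns have norm at most $1$, and (A1) holds with $\gamma=1/(2+2\delta/3)\ge3/8$.

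For $A_T$ take $p-s$ unit vectors that are orthogonal to $A_S$ and $\frac12$-separated. They exist by a volume argument, because $n-s\ge C\log p$. By Sudakov's inequality and concentration, there is a universal $c_1>0$ such that, with probability at least $1-p^{-c}$,
$$\|A_T^T\xi\|_\infty\ge\lambda:=c_1\sigma\sqrt{\log p/n}.$$
Set $\beta_i^*=(k+1)\lambda$ for $i\in S$. With probability at least $1-sp^{-c}$, $\|\theta-\beta_S^*\|_\infty\le\lambda/12$. We work on these two events, whose intersection has the claimed probability because $p\ge s^C$.

**Late times.** The flows on $S$ and on $T$ decouple. On $T$, the identity $\langle\dot\rho_T,\beta_T\rangle=0$ gives $\|\xi-A_T\beta_T\|^2=\|\xi\|^2-\|A_T\beta_T\|^2$. By Lemma 2.1, $\|A_T\beta_T\|$ is therefore nondecreasing. If $\beta_{t,T}=0$, it follows that $\rho_{t,T}=tA_T^T\xi$, so $t\le1/\lambda$. It remains to show that the single coordinate in $G_k$ is zero on $[0,1/\lambda]$.

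**Early times.** Divide $\theta$ and $\beta$ by $(k+1)\lambda$, and multiply time by $(k+1)\lambda/2$. We must then study
$$K_0\dot\rho=\theta-\beta,\qquad|\theta_i-1|\le q:=\frac1{12(k+1)},\qquad0\le t\le\frac{k+1}2.$$
Coordinates outside the groups decouple and can be ignored. Let $r_j$ and $\bar\theta_j$ be the means of $\rho$ and $\theta$ over $G_j$. Put $H_j=\sum_{l\ge j}Q^{j-l}r_l$, with $H_j=0$ for $j>k$. Then
$$(K_0\rho)_i=\rho_i+\sum_{l<j}r_l+H_{j+1}/Q\qquad(i\in G_j).\tag{A.9}$$

Define a candidate path as follows. A coordinate is *frozen* once it reaches $+1$. The other, *free*, coordinates obey $(K_0\dot\rho)_i=\theta_i$. This is the ISS path as long as no coordinate reaches $-1$ and $\beta_i=\theta_i-(K_0\dot\rho)_i\ge0$ on frozen coordinates.

Suppose that $G_{l-1},\dots,G_k$ are entirely free. Averaging their equations and subtracting gives $(1-1/Q)\dot H_l=\bar\theta_l-\bar\theta_{l-1}$, and likewise for later groups. Hence
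$$|\dot H_l|\le3q,\qquad|\dot\rho_i|=\big|\theta_i-\bar\theta_{l-1}+(\dot H_l-\dot H_{l+1})/Q\big|\le3q\quad(i\in G_l).\tag{A.10}$$

Say that the path is in *stage $j$* if the groups before $G_j$ are entirely frozen, those after it are entirely free, and $G_j$ has a free coordinate. The path starts in stage $0$. In stage $j$ put $\pi=\dot H_{j+1}/Q$. The free coordinates of $G_j$ have velocity $\theta_i-\pi$, so $|\dot r_j|\le1+q+|\pi|$. If $j<k$, averaging over $G_{j+1}$ gives $\dot r_j+Q\pi=\bar\theta_{j+1}$. If $j=k$, then $\pi=0$. In both cases
$$|\pi|\le\frac{2(1+q)}{Q-1}<\frac1{20}.$$
So the free coordinates of $G_j$ rise at speeds in $[\frac12,\frac32]$. For a frozen $i\in G_l$, the quantity $(K_0\dot\rho)_i$ equals $\pi$ if $l=j$, and $Q^{l-j}(\dot r_j+\pi)$ if $l<j$. Both are below $1/20$, so $\beta_i>0$.

Let $t'$ be the first time that a coordinate of $G_j$ freezes. Until then, (A.10) applies to all later groups. By (A.9), any two coordinates of $G_j$ differ by at most $2qt'$ at time $t'$. So stage $j$ ends within a further time $4qt'$. During that time (A.10) still applies for $l\ge j+2$, and on $G_{j+1}$ we have
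$$|\dot\rho_i|=|\theta_i-\dot r_j-\dot H_{j+2}/Q|\le2.$$
Thus all later groups satisfy $|\rho_i|\le11qt<1/2$ throughout stage $j$.

By induction the stages occur in order, and the candidate is the ISS path. If the coordinate $i\in G_k$ froze at a time $t\le(k+1)/2$, every group would be frozen. Then (A.9) would give $\theta_it=(K_0\rho)_i=k+1$, a contradiction. So this coordinate stays free, and $\beta_i=0$. ∎

### A.4. Proof of Theorem 3.3

**Part A.** By symmetry we may assume $\beta_S^*>0$. The hypothesis gives $n\ge2s\log p$. Put
$$\lambda=(\log p)^{1/4},\qquad q=\frac1{\log p}+\frac1{s\sqrt{\log p}}.$$
Then $q\to0$, $q\log s\le2$, $\nu\lambda\to0$ and $(s+\lambda^2)/n\le q$.

With probability tending to one, (A1) and $\|\xi\|^2\le\sigma^2/\gamma$ hold with deterministic $\gamma=1-O(\sqrt q)$ and $\delta=O(\sqrt q)$. On this event Lemma 5.1 applies with $R=\nu\sqrt{n/\gamma}$. Below, $w,\rho,\beta,x$ refer to the Oracle Dynamics, and $p$ is large.

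*Step 1: no false positives.* Condition on $(A_S,\xi)$. By Lemma 5.1, concentration and a union bound, with probability tending to one,
$$\sup_{t\le\tau}\|A_T^Tw_t\|_\infty\le\gamma^{-1/2}\nu\big(C_0+\sqrt{2\log p}+\lambda\big)\le1-\zeta+o(1)<1.$$
It remains to show that $\theta>0$ and $\Psi_\tau=0$.

*Step 2: leaving out one column.* For $i\in S$, let $(w^{(i)},\beta^{(i)})$ be the Bregman ISS path with design $A_{S\setminus i}$ and response $b-a_i\beta_i^*$. It is independent of $a_i$. Put
$$g_i(t)=\langle a_i,w_t^{(i)}\rangle,\qquad G=\gamma^{-1/2}\nu\big(2C_0+\sqrt{2\log s}+\lambda\big)=\nu\sqrt{2\log s}+o(1).$$
Divide $[0,\tau]$ into $N=\lceil\log p\rceil$ equal cells. We claim that, with probability tending to one, for all $i\in S$ and all cells $I$,
$$\sup_{r,t\le\tau}|g_i(t)-g_i(r)|\le G,\qquad\int_I|\dot g_i|\le G\int_I\frac{dt}t,\qquad|\theta_i-\beta_i^*|\le\frac G\tau.\tag{A.11}$$

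To see this, condition on any $(A_{S\setminus i},\xi)$ with $A_{S\setminus i}^TA_{S\setminus i}\succeq\gamma I$ and $\|\xi\|^2\le\sigma^2/\gamma$. Lemmas 2.1 and 5.1 and (A.5) give $\|w_t^{(i)}-w_r^{(i)}\|\le R$ and $\|\dot w_t^{(i)}\|\le R/t$ on $(0,\tau]$. View the first two quantities in (A.11) as functions of the standard normal vector $\sqrt n\,a_i$.

- The first has Lipschitz constant at most $R/\sqrt n$ and mean at most $2C_0R/\sqrt n$.
- The second has Lipschitz constant and mean at most $(R/\sqrt n)\int_Idt/t$.
- For the third, given $A_S$, the variable $\theta_i-\beta_i^*$ is centered normal with standard deviation at most $R/(\tau\sqrt n)$.

The total failure probability is at most $(N+2)e^{-\lambda^2/2}+o(1)$, which tends to zero.

Fix $i$, and write $\vartheta=\beta_i^*$, $P=P_{S\setminus i}$ and $m=\|P^\perp a_i\|^2$. Since $\|A_S^TA_S-I\|\le C\sqrt q$, we have $\|Pa_i\|^2\le Cq$ and $m=1+o(1)$, uniformly in $i$. Let $t_0=(1-\zeta/4)\tau$. The hypotheses give $\vartheta t_0\ge1+\zeta/2+\nu\sqrt{2\log s}$, so
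$$G<1,\qquad m\vartheta t_0\ge1+G\ge2G,\qquad\theta_i\ge\vartheta/2\ge1/(2\tau).\tag{A.12}$$

*Step 3: a scalar equation for $\rho_i$.* Define
$$f(t)=g_i(t)+m\vartheta t,\qquad F(t)=\sup_{r\le t}(f(r)-1)_+,\qquad\psi(t)=\vartheta t-F(t)/m.$$
By (A.11), $f-F$ takes values in $[-G,1]$ on $[0,\tau]$. It equals $1$ almost everywhere on $\{\dot F>0\}$. Also $F(\tau)\le m\vartheta\tau$, so $\int_0^\tau|\dot\psi|\le2\vartheta\tau$.

Put $\hat w=w^{(i)}+\psi P^\perp a_i$. Let $\hat\beta$ equal $\beta^{(i)}$ on $S\setminus i$, with $\hat\beta_i=\dot F/m$. Then $\langle a_i,\hat w\rangle=f-F$, and almost everywhere
$$A_S^T\hat w\in\partial\|\hat\beta\|_1,\qquad\dot{\hat w}=b-A_S\hat\beta-\dot\psi\,Pa_i.$$
Lemma 2.1 gives $\|w-\hat w\|\le2\vartheta\tau\|Pa_i\|$ on $[0,\tau]$. Moreover,
$$P^\perp(w_t-w_t^{(i)})=P^\perp a_i\int_0^t(\vartheta-\beta_i),\qquad P(w-w^{(i)})=P(w-\hat w).$$
Taking inner products with $a_i$, we obtain
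$$\rho_i(t)=f(t)-m\int_0^t\beta_i+\chi(t),\qquad|\chi|=|\langle Pa_i,w-\hat w\rangle|\le Cq\vartheta\tau.\tag{A.13}$$

*Step 4: $\rho_i$ stays close to $1$.* Let $t\in[t_0,\tau]$. By (A.11) and (A.12), $f(t)\ge1$. For $r\le t/2$,
$$f(r)-f(t)\le G-m\vartheta t/2\le0.$$
For $t/2<r\le t$, covering $[r,t]$ by cells gives
$$f(r)-f(t)\le\frac{2G(t-r)}t+\frac CN-m\vartheta(t-r)\le Cq.$$

Now $\beta_i\le0$ whenever $\rho_i<1$. If $\rho_i$ has not reached $1$ by time $t$, then (A.13) gives $x_i(t)\le1-f(t)+|\chi(t)|$. Otherwise let $r\le t$ be the last time at which $\rho_i=1$. Then $x_i(t)\le f(r)-f(t)+2\sup|\chi|$. In both cases, by (A.12),
$$x_i(t)\le Cq\tau\theta_i\qquad\text{for all }i\in S,\ t\in[t_0,\tau].$$

*Step 5: the potential vanishes.* By Step 4, Lemma 5.2 applies with $\Delta=Cq\tau$ at every starting time in $[t_0,\tau]$. Each application multiplies $\Psi$ by at most $C_1q$, for a universal $C_1$. Starting at $t_0$, apply it
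$$k=2+\Big\lfloor\frac{\log s}{\log(1/(C_1q))}\Big\rfloor$$
times. This is allowed because $q\log s\le2$ and $q\to0$ imply $k\Delta=o(\tau)$.

By (A.4), $\Psi_{t_0}\le s/\tau$, so $\Psi_{t_0+k\Delta}\le C_1q/\tau$. By (A.5) and (A.12), $\Psi$ vanishes within a further time $Cq\tau$. Since $t_0+o(\tau)<\tau$, Part A follows.

**Part B.** Let $t^*$ be the first time $t\ge\tau$ at which the Oracle Dynamics has $\Psi_t=0$. It is finite by (A.5), and it depends only on $(A_S,\xi)$. If the full path succeeds at some $t\ge\tau$, then $t\ge t^*$ and the two paths agree on $[0,t]$. Hence $\|A_T^Tw_{t^*}\|_\infty\le1$.

On the other hand, $\rho_{t^*}$ is a sign vector. So (5.2) and $s=o(n)$ give $\|w_{t^*}\|^2\ge(1-o_P(1))\,n\nu^2$. Given $(A_S,\xi)$, the entries of $A_T^Tw_{t^*}$ are $p-s\ge p/2$ independent centered normal variables of variance $\|w_{t^*}\|^2/n$. Their maximum is at least $(1-o_P(1))\,\nu\sqrt{2\log p}$, which exceeds $1$ with probability tending to one. ∎

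### A.5. Proof of Theorem 4.2

**Certificates.** Assume $\mathrm{RE}(k,\phi)$ with $k\ge s$, and let $|J|\le k$. If $\|h_{J^c}\|_1\le4\sqrt k\|h\|$, then $\|h\|_1\le5\sqrt k\|h\|$. So every $h$ satisfies
$$\|h\|\le\frac{\|Ah\|}\phi\vee\frac{\|h_{J^c}\|_1}{4\sqrt k}.\tag{A.14}$$
It follows that for each $g\in\mathbb R^p$ there is a $v$ with
$$\|v\|\le\frac{\|g\|}\phi,\qquad(A^Tv-g)_J=0,\qquad\|A^Tv-g\|_\infty\le\frac{\|g\|}{4\sqrt k}.\tag{A.15}$$
Indeed, consider the compact convex set of all $A^Tv+d$ with $\|v\|\le\|g\|/\phi$, $d_J=0$ and $\|d\|_\infty\le\|g\|/(4\sqrt k)$. By (A.14), its support function at $h$ is at least $\|g\|\|h\|$, so the set contains $g$.

Take $k=s$, $J=S$ and $g=\mathrm{sign}(\beta^*)+\beta^*/\kappa$, which has norm at most $2\sqrt s$. We obtain a vector $v_0$ with
$$A^Tv_0\in\partial V(\beta^*),\qquad\|A_T^Tv_0\|_\infty\le\tfrac12,\qquad\|v_0\|\le R:=2\sqrt s/\phi.$$

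**Noise.** Let $\sigma_n=\sigma/\sqrt n$ and $\ell=\sqrt{2\log(ep/s)}$, so that $1/(4\tau_*)=2\ell\sigma_n$. For a deterministic $J$ with $|J|\le k$, let $\xi^J$ be the projection of $\xi$ onto the convex set
$$\{f:\ A_J^Tf=0,\ \|A^Tf\|_\infty\le2\ell\sigma_n\}.$$
The distance $N_J=\|\xi-\xi^J\|$ is a $1$-Lipschitz function of $\xi$. We claim that
$$\mathbb EN_J\le3\sigma_n\sqrt k/\phi.\tag{A.16}$$

Let $g$ equal $A^T\xi$ on $J$ and $\mathrm{shrink}(A^T\xi,\ell\sigma_n)$ elsewhere. Then $\mathbb E\|g\|^2\le\sigma_n^2(k+pe^{-\ell^2/2})\le2k\sigma_n^2$. So $\|g\|\le2\sigma_n\sqrt k$ with probability at least $1/2$. On that event the vector $v$ of (A.15) puts $\xi-v$ in the convex set. Thus $N_J$ has a median of at most $2\sigma_n\sqrt k/\phi$. Since $\mathrm{Var}\,N_J\le\sigma_n^2$, (A.16) follows.

**Part A.** By (A.16) and concentration, $N_S\le\sigma_n\sqrt s\,(3/\phi+\ell)$ with probability at least $1-(s/(ep))^s$. On this event $\tau_*N_S\le\sqrt s/\phi$. Apply Lemma 5.4 with $t_0=0$, $J=S$, $v=v_0$, $\xi'=\xi^S$ and $U=3\sqrt s/\phi$. Together with (A.14), it gives, for all $t\le\tau_*$,
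$$E_t\le\frac{30\sqrt s}{\phi t},\qquad\|h_t\|\le\frac{3E_t}\phi.\tag{A.17}$$

**Part B.** We compare the path with the noiseless one, marked by $\circ$, which is deterministic.

*The noiseless path.* Lemmas 2.1 and 5.4, with $\xi=\xi'=0$ and $U=R$, and (A.14) give, for all $r>0$,
$$\|w_r^\circ-v_0\|\le R,\qquad\|\dot w_r^\circ\|=E_r^\circ\le\frac{10R}r,\qquad\Psi_r^\circ\le\frac{10R^2}r,\qquad\|h_r^\circ\|\le\frac{2E_r^\circ}\phi.$$
Since $\kappa\ge\beta^*_{\min}$, (5.1) yields $\dot\Psi^\circ=-(E^\circ)^2\le-\Lambda\Psi^\circ$ with $\Lambda=\phi^2\beta^*_{\min}/10$. As $E^\circ$ is nonincreasing,
$$\tfrac r4(E_r^\circ)^2\le\Psi^\circ_{3r/4}\le e^{-\Lambda r/2}\Psi^\circ_{r/4},\qquad\text{so}\qquad E_r^\circ\le13Re^{-\Lambda r/4}/r.$$
Hence $w_r^\circ$ has a limit $w_\infty^\circ$. Because $h_r^\circ\to0$, the limit satisfies $A^Tw_\infty^\circ\in\partial V(\beta^*)$. Also
$$\|w_r^\circ-w_\infty^\circ\|\le2R\wedge\frac{52Re^{-\Lambda r/4}}{\Lambda r}\le CRe^{-\Lambda r/4}.\tag{A.18}$$

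*Few variables come close to entering.* Put $t_l=2^{-l}t$. For $l\ge1$, let $J_l$ be the set of $j$ such that $|\langle a_j,w_r^\circ\rangle|>1/2$ for some $r\in[t_{l+1},t_l]$. Let $J_0=\{j:|\langle a_j,w_\infty^\circ\rangle|>1/2\}$, which contains $S$. If $l\ge1$ and some $J\subseteq J_l$ had $m$ elements, then
$$\frac m2<\|A_J^Tw^\circ_{t_l}\|_1+\int_{t_{l+1}}^{t_l}\|A_J^T\dot w_r^\circ\|_1\,dr\le\Phi\sqrt m\,(2+10\log2)R\le\frac m2,$$
a contradiction. The same argument without the integral applies to $J_0$. So $|J_l|<m$ for all $l$.

*Comparison.* On $[t_{l+1},t_l]$, with $l\ge1$, the path $\hat w_r=w_r^\circ+r\xi^{J_l}$ satisfies $A^T\hat w_r\in\partial V(\beta_r^\circ)$. Indeed, the coordinates in $J_l$ are unchanged, and the others stay in $[-\frac34,\frac34]$ and have $\beta^\circ_{r,j}=0$. Let $d_r=w_r-w_r^\circ-r\xi$. Lemma 2.1 gives
$$\|d_{t_l}\|\le\|d_{t_{l+1}}\|+2t_lN_{J_l}.$$
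Sum over $l\ge1$, using $d_r\to0$ as $r\to0$, and put $Y=\sum_{l\ge0}2^{-l}N_{J_l}$. With (A.18), this gives
$$\big\|w_{t/2}-w_\infty^\circ-\tfrac t2\xi^{J_0}\big\|+tN_{J_0}\le2tY+CRe^{-\Lambda t/8}=:U.$$
Lemma 5.4, with $t_0=t/2$, $J=J_0$, $v=w_\infty^\circ$ and $\xi'=\xi^{J_0}$, now gives $E_t\le10U/t$.

The sets $J_l$ are deterministic, so $Y$ is a $2$-Lipschitz function of $\xi$, and $\mathbb EY\le6\sigma_n\sqrt m/\phi$ by (A.16). Thus $Y\le C\Phi\sigma_n\sqrt s/\phi^2$ with probability at least $1-e^{-s}$. Intersecting with the event of Part A and using the second bound in (A.17) completes the proof. ∎

## References

[Bel18] P. C. Bellec, *The noise barrier and the large signal bias of the Lasso and other convex estimators*, arXiv:1804.01230.

[BLM13] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[BLT18] P. C. Bellec, G. Lecué and A. B. Tsybakov, *Slope meets Lasso: improved oracle bounds and optimality*, Ann. Statist. 46 (2018).

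[BNST18] C. Butucea, M. Ndaoud, N. Stepanova and A. B. Tsybakov, *Variable selection with Hamming loss*, Ann. Statist. 46 (2018).

[BP26] R. Berthier and L. Pillaud-Vivien, *Incremental learning in mirror flows*, arXiv:2606.23198.

[Bré73] H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BRH07] M. Burger, E. Resmerita and L. He, *Error estimation for Bregman iterations and inverse scale space methods in image restoration*, Computing 81 (2007).

[DBF26] A. Declèves, E. Boursier and N. Flammarion, *Statistical benefits of fine-tuning from pretrained initialization in diagonal linear networks*, arXiv:2609.34756.

[DS01] K. Davidson and S. Szarek, *Local operator theory, random matrices and Banach spaces*, Handbook of the Geometry of Banach Spaces I, 2001.

[FR12] A. K. Fletcher and S. Rangan, *Orthogonal matching pursuit: a Brownian motion analysis*, arXiv:1105.5853.

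[GHS11] M. Grasmair, M. Haltmeier and O. Scherzer, *Necessary and sufficient conditions for linear convergence of $\ell^1$-regularization*, Comm. Pure Appl. Math. 64 (2011).

[HSXY16] C. Huang, X. Sun, J. Xiong and Y. Yao, *Split LBI: an iterative regularization path with structural sparsity*, NIPS 2016.

[HY18] C. Huang and Y. Yao, *A unified dynamic approach to sparse model selection*, arXiv:1810.03608.

[MWCC20] C. Ma, K. Wang, Y. Chi and Y. Chen, *Implicit regularization in nonconvex statistical estimation*, Found. Comput. Math. 20 (2020).

[Nda20] M. Ndaoud, *Scaled minimax optimality in high-dimensional linear regression: a non-convex algorithmic regularization approach*, preprint, 2020.

[ORXYY16] S. Osher, F. Ruan, J. Xiong, Y. Yao and W. Yin, *Sparse recovery via differential inclusions*, Appl. Comput. Harmon. Anal. 41 (2016); arXiv:1406.7728.

[PF23] S. Pesme and N. Flammarion, *Saddle-to-saddle dynamics in diagonal linear networks*, NeurIPS 2023.

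[VKR19] T. Vaškevičius, V. Kanade and P. Rebeschini, *Implicit regularization for optimal sparse recovery*, NeurIPS 2019.

[Wai09] M. J. Wainwright, *Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso)*, IEEE Trans. Inform. Theory 55 (2009).

[WKR25] T. Wegel, G. Kur and P. Rebeschini, *Sharp risk bounds for early-stopping in Gaussian linear regression*, arXiv:2503.03426.

[Zha10] C.-H. Zhang, *Nearly unbiased variable selection under minimax concave penalty*, Ann. Statist. 38 (2010).
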